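\documentclass[onecolumn, twoside]{IEEEtran}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\sq}{{\mathsf q}}
\newcommand{\weight}{{\mathsf{wt}}}
\newcommand{\flip}{{\mathsf{Flip}}}
\newcommand{\bbracket}[1]{\left\llbracket #1 \right\rrbracket}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Average Redundancy of Variable-Length\\ Balancing without Lattice Path Enumeration}
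\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dao, Kiah, and Nguyen showed that a variable-length version of Knuth's method produces length-$n$ codewords of weight $n/2+\sq$ with asymptotic average redundancy $\frac12\log_2 n+0.526\ldots$ for $\sq=0$, and at most two bits more for constant $\sq>0$.
We give a short proof of this theorem, with equality up to an additive $o(1)$ in both cases.
A telescoping sum replaces the prefix length by a function of the weight of the message, and the central limit theorem evaluates the mean of this function.
\end{abstract}

\section{Introduction}

A binary word of even length $n$ is {\em $\sq$-balanced} if it contains exactly $n/2+\sq$ ones, and {\em balanced} if this holds with $\sq=0$.
Codes made of such words have long been used in data storage~\cite{ImminkText}.
For constant $\sq$, the set of all $\sq$-balanced words has redundancy $\frac12\log_2 n+0.325\ldots+o(1)$, and one seeks simple encoders that come close to this value.

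Knuth~\cite{Knuth} balances a message by inverting its bits one after another until the weight is correct.
A {\em prefix} of about $\log_2 n$ bits then lets the receiver undo the inversions.
It records the stopping position in his parallel scheme, and the original weight in his serial scheme.
Weber and Immink~\cite{WeberImmink} lowered the average cost with variable-length methods.
In~\cite{ImminkWeber}, the same authors noticed that a codeword is compatible with only some of the stopping positions, so that the prefix need only distinguish among these.
Their analysis, like that of the later variant in~\cite{Mambou}, counts the codewords that have a given number of compatible positions.
Knuth's method was extended to $\sq>0$ by Skachek and Immink~\cite{SkachekImmink}.

Dao, Kiah, and Nguyen~\cite{DKN} combined these ideas in their Scheme~B, whose asymptotic average redundancy is the subject of their main theorem.
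Their proof, the only one we know of, translates words into lattice paths and then has three parts.
First, the messages that cannot be balanced are bounded through a trigonometric formula for paths between two lines.
Second, the codewords with a given number of compatible positions are enumerated, using a formula for paths above one line and inclusion--exclusion.
Third, the resulting weighted binomial sums are converted to integrals by~\cite[Theorem~4.9]{SedgewickFlajolet}.

In this paper, we show that both enumerations can be dropped.
If $k$ messages share a codeword, they spend $k\log_2 k$ bits in total on their stopping positions, and their weights are $k$ consecutive integers starting from a known value.
We can therefore split the total among them so that each share depends on the weight of the message alone, and not on $k$.
What remains is the mean of a function of one binomial random variable.

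\section{Preliminaries}\label{sec:prelim}

Let $n=2m$, let $\sq$ be an integer with $0\le\sq\le m$, and let $\B(n,\sq)$ be the set of $\sq$-balanced words of length $n$.
We write $\bbracket{n}=\{0,1,\ldots,n\}$ and $\log=\log_2$.
A binary word $\bx$ has weight $\weight(\bx)$ and complement $\overline{\bx}$, and inverting its first $j$ bits gives $\flip(\bx,j)$.

\begin{definition}
An {\em $(n,k,\rho;\sq)$-variable-length balancing scheme} assigns to each message $\bx\in\{0,1\}^k$ a codeword in $\B(n,\sq)$ and a binary prefix $\bp(\bx)$, which together determine $\bx$.
Its {\em average redundancy} is $\rho\triangleq n-k+\EE\,|\bp(\bx)|$, where $\bx$ is uniformly distributed.
\end{definition}

As in~\cite{DKN}, naming an element of a set $S$ is charged $\log|S|$ bits, without rounding.
The constants below refer to this convention. Rounding up would add less than one bit.

We use the de Moivre--Laplace central limit theorem and three other textbook facts.
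\begin{enumerate}[(F1)]
\item If $\bx$ is uniform on $\{0,1\}^{n-1}$, then $\Pr(\weight(\bx)=w)\le 2^{-n}\binom{n}{m}\le 1/\sqrt n$ for every $w$.
\item If $X_n\to X$ in distribution and $\sup_n\EE X_n^2<\infty$, then $\EE X_n\to\EE X$ \cite[Section~25]{Billingsley}.
\item If $Z$ is standard normal, then $\EE\ln|Z|=-(\gamma+\ln 2)/2$, where $\gamma$ is the Euler--Mascheroni constant \cite[4.333]{GR}.
\end{enumerate}

\subsection{Our Contributions}

\begin{enumerate}[(I)]
\item We prove an identity (Proposition~\ref{prop:telescope}) that takes the place of the codeword enumeration in~\cite{DKN}.
\item From it, we derive the main theorem~\cite[Theorem~3]{DKN} in the following form. No result of~\cite{DKN} is assumed.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\sq\ge0$ be constant and set $\kappa\triangleq\frac{2-\gamma}{\ln 4}-\frac12=0.526\ldots$\,.
Then Scheme~B is an $(n,n-1,\rho_B;\sq)$-variable-length balancing scheme and, as $n\to\infty$,
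\[
\rho_B=\begin{cases}
\frac12\log n+\kappa+2+o(1), & \text{if }\sq>0,\\[1mm]
\frac12\log n+\kappa+o(1), & \text{if }\sq=0.
\end{cases}
\]
\end{theorem}

The statement in~\cite{DKN} is phrased through limits of ratios, and gives an upper bound when $\sq>0$. It follows at once from Theorem~\ref{thm:main}.

\section{The Variable-Length $\sq$-Balancing Scheme}\label{sec:scheme}

In this section, we recall Scheme~B from~\cite[Section~V]{DKN} and reduce Theorem~\ref{thm:main} to two propositions.

\begin{definition}
A {\em target} is a word in $\{0,1\}^{n-1}$ of weight $m+\sq-1$ or $m+\sq$.
A word $\bx\in\{0,1\}^{n-1}$ is {\em Type-$1$-good} if $\flip(\bx,j)$ is a target for some $j\in\bbracket{n-1}$. The least such $j$ is denoted by $\tau(\bx)$, and the set of Type-$1$-good words by $\G$.
A word $\bx\notin\G$ is {\em Type-$0$-good} if $\overline{\bx}\in\G$, and {\em bad} otherwise.
\end{definition}

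The {\em class} of a target $\bc$ consists of the words $\bx\in\G$ with $\flip(\bx,\tau(\bx))=\bc$. The classes partition $\G$.
Let $\Gamma(\bc)$ be the set of values that $\tau$ takes on the class of $\bc$.
Since $\flip(\cdot,j)$ is an involution, the class consists of the $|\Gamma(\bc)|$ distinct words $\flip(\bc,j)$ with $j\in\Gamma(\bc)$.

The next lemma is Knuth's intermediate value argument~\cite{Knuth}.

\begin{lemma}\label{lem:good}
If $\weight(\bx)\le m-\sq$ or $\weight(\bx)\ge m+\sq-1$, then $\bx\in\G$.
\end{lemma}

\begin{proof}
As $j$ runs from $0$ to $n-1$, the weight of $\flip(\bx,j)$ moves in unit steps from $\weight(\bx)$ to $2m-1-\weight(\bx)$.
The smaller endpoint is at most $m-1$ and, by hypothesis, the larger is at least $m+\sq-1$.
So the weight $m+\sq-1$ occurs.
\end{proof}

In particular, every word lies in $\G$ when $\sq\le1$.
Now let $\bx$ be bad, and write $\bx=\bx'\bx''$ with $\bx''$ of length $2\sq-2$.\footnote{The segment lengths printed in~\cite[Section~V]{DKN} do not add up to $n-1$. We keep the suffix length $2\sq-2$ used in the scheme there, so that $\bx'$ has length $n-2\sq+1$.}
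Either $\bx'0^{2\sq-2}$ has weight at most $m-\sq$, or $\bx'1^{2\sq-2}$ has weight at least $m+\sq-1$.
By Lemma~\ref{lem:good}, we may thus choose a bit $i$ with $\bx'i^{2\sq-2}\in\G$, and we call $\bx$ {\em Type-$i$-bad}.

\vspace{2mm}
\noindent{\bf Scheme B}~\cite{DKN}\\
\hspace*{5mm}{\sc Input}: $\bx\in\{0,1\}^{n-1}$\\
\hspace*{5mm}{\sc Output}: $\bc'\in\B(n,\sq)$, $\bp\in\{0,1\}^*$
\begin{enumerate}[(I)]
\item Let $\hat{\bx}$ be $\bx$, $\overline{\bx}$, or $\bx'i^{2\sq-2}$, according as $\bx$ is Type-$1$-good, Type-$0$-good, or Type-$i$-bad. Thus $\hat{\bx}\in\G$.
\item Let $\bc=\flip(\hat{\bx},\tau(\hat{\bx}))$. Form $\bc'$ by appending to $\bc$ the bit that makes the weight $m+\sq$.
\item Let $\bz$ be the rank of $\tau(\hat{\bx})$ in $\Gamma(\bc)$, written in $\log|\Gamma(\bc)|$ bits.
\begin{itemize}
\item For $\sq=0$, take $\bp=\bz$.
\item For $\sq>0$, take $\bp=0i\bz$ if $\bx$ is Type-$i$-good, and $\bp=1i\bz\bx''$ if $\bx$ is Type-$i$-bad.
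\end{itemize}
\end{enumerate}
\vspace{1mm}

The receiver obtains $\bc$, and hence $\Gamma(\bc)$, from $\bc'$.
Then $\bz$ gives $\tau(\hat{\bx})$ and so $\hat{\bx}$, and the rest of $\bp$ undoes Step~(I).
Therefore, Scheme~B is an $(n,n-1,\rho_B;\sq)$-variable-length balancing scheme with $\rho_B=1+\EE\,|\bp(\bx)|$.

\subsection{Instructive Example}

Let $n=8$ and $\sq=0$, so that targets have weight three or four.
The class of $\bc=0100111$ has three members, and Scheme~B spends $\log3$ bits on each.
The last column of the table divides the same total differently.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\bx$ & $\tau(\bx)$ & $\weight(\bx)$ & $|\bz|$ & share\\
\hline
$0100111$ & $0$ & $4$ & $\log 3$ & $1\log1$\\
$1100111$ & $1$ & $5$ & $\log 3$ & $2\log2-1\log1$\\
$1011111$ & $4$ & $6$ & $\log 3$ & $3\log3-2\log2$\\
\hline
\end{tabular}
\end{center}

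When every class is treated in this way, a message of weight five receives the share $2$, whatever the size of its class.
In all, $70$, $42$, $14$, and $2$ messages receive the shares $0$, $2$, $3\log3-2$, and $8-3\log3$, respectively.
Hence $\rho_B=1+(72+36\log3)/128\approx2.01$, in agreement with~\cite[Table~I]{DKN}.

\subsection{Average Redundancy Analysis}

To describe the shares in general, we define the {\em depth} of $\bx\in\{0,1\}^{n-1}$ by
\[
d(\bx)\triangleq\begin{cases}
\weight(\bx)-(m+\sq)+1, & \text{if }\weight(\bx)\ge m+\sq,\\
(m+\sq)-\weight(\bx), & \text{if }\weight(\bx)\le m+\sq-1.
\end{cases}
\]
So $1\le d(\bx)\le n$, and the targets are the words of depth one.
With $0\log0=0$, the share at depth $i$ is
\begin{equation}\label{eq:f}
f(i)\triangleq i\log i-(i-1)\log(i-1)=\int_{i-1}^{i}\log(et)\,dt\,.
\end{equation}
Both of the following propositions are proved in Section~\ref{sec:analysis}.

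\begin{proposition}\label{prop:telescope}
Let $\bz(\bx)$ be the word $\bz$ produced on input $\bx$. Then $\sum_{\bx\in\G}|\bz(\bx)|=\sum_{\bx\in\G}f(d(\bx))$.
\end{proposition}

\begin{proposition}\label{prop:mean}
If $\sq$ is constant and $\bx$ is uniform on $\{0,1\}^{n-1}$, then $\EE f(d(\bx))=\frac12\log n+\kappa-1+o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b=2$ if $\sq>0$ and $b=0$ if $\sq=0$, so that $|\bp(\bx)|=b+|\bz(\bx)|$ on $\G$.
By Proposition~\ref{prop:telescope},
\begin{equation}\label{eq:rho}
\rho_B=1+b+\EE f(d(\bx))+\frac1{2^{n-1}}\sum_{\bx\notin\G}\Big(|\bp(\bx)|-b-f(d(\bx))\Big).
\end{equation}
Each summand is $O(\sq+\log n)$, because $0\le|\bp(\bx)|-b\le2\sq+\log n$ and $0\le f(d(\bx))\le\log(en)$.
By Lemma~\ref{lem:good}, at most $2\sq$ different weights occur outside $\G$, so (F1) gives $\Pr(\bx\notin\G)\le2\sq/\sqrt n$.
Hence the last term of~\eqref{eq:rho} is $O\big(\sq(\sq+\log n)/\sqrt n\big)=o(1)$, and Proposition~\ref{prop:mean} gives the theorem.
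\end{proof}

\section{Analysis using a Telescoping Sum}\label{sec:analysis}

\subsection{Redundancy of Type-$1$-Good Words}

We first find the depths that occur in a class.
The description of $\Gamma(\bc)$ by successive maxima or minima in the proof below is due to Dao, Kiah, and Nguyen~\cite[Section~V]{DKN}, following Immink and Weber~\cite{ImminkWeber}.
That the members of a class have distinct weights is the principle of Knuth's serial scheme~\cite{Knuth}.

\begin{lemma}\label{lem:class}
In a class of size $k$, each of the depths $1,2,\ldots,k$ occurs exactly once.
\end{lemma}

\begin{proof}
Let $\bc$ be the target of the class and set $w_j=\weight(\flip(\bc,j))$.
If $\bx=\flip(\bc,j)$ and $i\le j$, then $\flip(\bx,i)$ is $\bc$ with positions $i+1,\ldots,j$ inverted, and so has weight $\weight(\bc)+w_j-w_i$.

Suppose that $\weight(\bc)=m+\sq$.
Then $j\in\Gamma(\bc)$, that is, $\tau(\bx)=j$, if and only if $w_j-w_i\notin\{-1,0\}$ for all $i<j$.
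As $i$ decreases from $j$, this difference starts at $0$ and moves in unit steps, so it cannot become negative without taking the value $-1$.
Hence
\[
\Gamma(\bc)=\{j\in\bbracket{n-1}: w_j>w_i\text{ for all }i<j\}.
\]
The weights in the class are thus the successive maxima of $w_0,w_1,\ldots,w_{n-1}$.
As the steps have size one, these are $m+\sq,\ldots,m+\sq+k-1$.

If $\weight(\bc)=m+\sq-1$, the excluded differences are $0$ and $1$, and we obtain the successive minima $m+\sq-1,\ldots,m+\sq-k$.
In both cases, the depths are $1,\ldots,k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:telescope}]
A class of size $k$ contributes $k\log k$ to the left-hand side.
By Lemma~\ref{lem:class}, it contributes $f(1)+\cdots+f(k)$ to the right-hand side, and this sum telescopes to $k\log k$.
\end{proof}

\subsection{Asymptotic Estimate}

It remains to average the share over a binomially distributed weight.

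\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Let $U$ be uniform on $(0,1)$ and independent of $\bx$. Set
\[
Y=\weight(\bx)-m-\sq+U\quad\text{and}\quad Z_n=2Y/\sqrt n\,.
\]
Given $\bx$, the variable $|Y|$ is uniform on $(d(\bx)-1,d(\bx))$. So by~\eqref{eq:f},
\begin{equation}\label{eq:smooth}
\EE f(d(\bx))=\EE\log(e|Y|)=\frac12\log n-1+\frac{1+\EE\ln|Z_n|}{\ln2}\,.
\end{equation}
By the central limit theorem, $Z_n$ converges in distribution to a standard normal variable $Z$.
Since $\Pr(Z=0)=0$, we also have $\ln|Z_n|\to\ln|Z|$ in distribution.

Next, we check the moment condition in (F2).
By (F1), the density of $Y$ is at most $1/\sqrt n$, so that of $Z_n$ is at most $1/2$.
Also, $Y$ has mean $-\sq$ and variance $\frac{n-1}4+\frac1{12}\le\frac n4$.
Using the density bound where $|Z_n|<1$, and $0\le\ln|Z_n|\le|Z_n|$ elsewhere, we get
\[
\EE\big[(\ln|Z_n|)^2\big]\le\int_0^1(\ln t)^2\,dt+\EE Z_n^2\le3+\frac{4\sq^2}{n}\,.
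\]
Hence (F2) and (F3) yield $\EE\ln|Z_n|\to-(\gamma+\ln2)/2$.
So~\eqref{eq:smooth} equals $\frac12\log n+\frac{2-\gamma}{\ln4}-\frac32+o(1)$, as required.
\end{proof}

\begin{remark}
Lemma~\ref{lem:class} says that the depth of a random message is uniformly distributed, given its class.
This is a form of the classical reflection principle, and a similar conditional uniformity appears in Pitman's work on the three-dimensional Bessel process~\cite{Pitman}.
Our addition is to use it with the shares~\eqref{eq:f}, so that the distribution of class sizes is never needed.
\end{remark}

\section{Conclusion}

We reproved the main theorem of~\cite{DKN} without counting codewords or bad words. The argument has two by-products.
\begin{enumerate}[(i)]
\item For $\sq\in\{0,1\}$, the sum in~\eqref{eq:rho} is empty. So $\rho_B=1+b+\EE f(d(\bx))$ holds exactly, for every even $n$.
\item The proof needs only $\sq(\sq+\log n)=o(\sqrt n)$. So Theorem~\ref{thm:main} remains true when $\sq$ grows with $n$, provided that $\sq=o(n^{1/4})$.
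\end{enumerate}

We leave two questions open.
\begin{enumerate}[(i)]
\item {\it Is there an equally short analysis of the scheme in~\cite{ImminkWeber}, or of Scheme~A in~\cite{DKN}?}
There, the weights in a class may lie on both sides of the target weight, and our shares no longer telescope.
\item {\it What is the average redundancy of Scheme~B for larger $\sq$?}
Once $\sq$ has order $n^{1/4}$, our bound on the last term of~\eqref{eq:rho} no longer tends to zero, and a finer estimate for the bad words is required.
\end{enumerate}

\end{document}
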